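\documentclass[11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title[The territory of the monkey walk]{The territory of the monkey walk: shape, range and recurrence under fading memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The monkey walk is a random walk on $\Z^d$ that, at random times, jumps back to a position sampled from its past according to a memory kernel. We determine the shape and the size of the set of visited sites, a problem posed by Mailler and Uribe Bravo, for kernels ranging from power laws to stretched exponentials $\exp(t^\delta)$, $0<\delta<1$.

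There are three phases. For power laws, including uniform memory, the limit shape is an explicit convex body. For steeper kernels with $\delta<1/2$ it is a ball of explicit radius, and for $\delta>1/2$ it is a Brownian path. We find the growth exponent of the number of visited sites for all $d$ and $\delta$, and its exact asymptotics in the plane for all $\delta\ne1/2$. We also give a necessary and sufficient series test for recurrence. In dimensions three and four this test is not equivalent to the divergence of the expected number of returns.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

A \textbf{monkey walk} moves as a random walk, but is interrupted from time to time and put back at a place where it has already been. Boyer and Solis-Salas \cite{BSS} proposed it as a model of how a foraging animal builds a home range. One of the statistics that they compared with field data is the number of distinct sites visited. Boyer, Evans and Majumdar \cite{BEM} studied versions in which recent positions are favoured.

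Mailler and Uribe Bravo \cite{MUB} gave the model a rigorous theory by encoding it in a weighted random recursive tree. They obtained central and local limit theorems and the convergence of the occupation measure. Boci and Mailler then proved a large deviation principle \cite{BM1} and central limit theorems for steep kernels \cite{BM2}, and Armfield and Mailler \cite{AM} studied localisation at an impurity. These results concern the position at a given time, or the bulk of the occupation measure. The size and the shape of the visited set are posed as open problems in \cite[Section 1.6]{MUB}, and to our knowledge they have remained open.

\medskip
\textbf{The main contribution of this paper} is a phase diagram for the visited set in all dimensions, with an exact criterion for recurrence. These questions depend on the joint behaviour of polynomially many branches of the tree. Our main tool is a pair of inequalities that compare the walk, from below and from above, with a branching process. They give stretched exponential bounds on the probability that a site is missed, and they give the order of magnitude of the probability that it is visited.

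\medskip
\textbf{Discussion of related work.}
For power-law memory, the walk resembles a supercritical branching random walk run for a time $\log t$. Theorem~\ref{th:shape}(a) is the counterpart of Biggins' shape theorem \cite{Big}; see \cite{Sen,PS} for the heights of the underlying trees. The occupation measure is a measure-valued P\'olya urn, as in \cite{BT,MM,Jan}.

For stretched exponential memory, the tree looks locally like a critical branching process. This explains why dimension four is critical, as it is for the tree-indexed walks of Le Gall and Lin \cite{LL1,LL2}; see also \cite{BC,Zhu}. Bounding hitting probabilities by supersolutions of $\Delta u=u^2$ is an idea from the theory of super-Brownian motion \cite{DIP}. Our count of ancestors imitates Kingman's coalescent \cite{Kin}, and the phase $\delta>1/2$ is reminiscent of the wandering clusters of \cite{DH}. We use no theorem from these papers.

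\subsection{Definition of the model}
Let $Z^1,Z^2,\dots$ be independent random walks on $\Z^d$, started at $0$, with steps distributed as $\xi$. Let $L_1,L_2,\dots$ be independent copies of a positive integer-valued variable $L$, independent of the walks. Put $T_0=0$ and $T_n=L_1+\dots+L_n$. Let $\mu:\{0,1,\dots\}\to(0,\infty)$ be the memory kernel, and $\bar\mu(t)=\mu(0)+\dots+\mu(t)$.

The $n$-th \emph{run} starts at a site $Y_n$, with $Y_1=0$, and is given by
\[X(T_{n-1}+k)=Y_n+Z^n_k\qquad(0\le k<L_n).\]
The next starting point is $Y_{n+1}=X(U_n)$, where, given the past, $U_n$ is chosen in $\{0,\dots,T_n-1\}$ with probability proportional to $\mu$. We study
\[V_t=\{X(0),\dots,X(t)\}\qquad\text{and}\qquad R_t=\#V_t.\]
Put $h(t)=\mu(t)/\bar\mu(t)$ and $s(t)=h(0)+\dots+h(t)$. Throughout the paper we assume:
\begin{itemize}
\item[(A1)] $\xi$ is centred, and its support is finite and generates the group $\Z^d$;
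\item[(A2)] $\PP(L\ge2)>0$, and $\E e^{aL}<\infty$ for some $a>0$;
\item[(A3)] $h$ is regularly varying of index $\delta-1$ for some $\delta\in[0,1)$, and $th(t)$ is asymptotically equivalent to a positive non-decreasing function.
\end{itemize}
Let $\Gamma$ be the covariance matrix of $\xi$, and set
\[\varphi(\lambda)=\E e^{\lambda\cdot\xi},\qquad m=\E L,\qquad \kappa=\frac{\E[L(L-1)]}{2m},\qquad\|x\|^2=x\cdot(\kappa\Gamma)^{-1}x.\]
We write $B(x,r)$ for the closed balls of this norm, $B(r)=B(0,r)$, and $|\cdot|$ for the Lebesgue measure of a set.

\medskip
\noindent\textbf{Choice of the memory kernel.}
We have $s(t)\sim\log\bar\mu(t)$. Let $\beta=\lim th(t)\in(0,\infty]$. If $\beta<\infty$, then $\delta=0$ and $s(t)\sim\beta\log t$. If $\beta=\infty$, then $s(t)/\log t\to\infty$. If $\delta>0$, the second half of (A3) is automatic, $\beta=\infty$, and $s(t)\sim th(t)/\delta$. The main examples are:
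\begin{itemize}
\item $\mu(t)=(t+1)^{\beta-1}$ with $\beta>0$, where $\beta=1$ is uniform memory;
\item $\mu(t)=\exp(\gamma\log^\alpha(t+1))$ with $\alpha>1$, for which $\delta=0$ and $s(t)\sim\gamma\log^\alpha t$;
\item $\mu(t)=\exp(\gamma t^\delta)$ with $0<\delta<1$, for which $s(t)\sim\gamma t^\delta$.
\end{itemize}
All the kernels of \cite{MUB} for which $\bar\mu$ grows at least polynomially satisfy (A3).

\subsection{The shape of the visited set}
For $\lambda\in\R^d$, let
\begin{equation}\label{eq:psi}
\psi(\lambda)=\frac\beta m\sum_{k\ge0}\PP(L>k)\big(\varphi(\lambda)^k-1\big)\ \text{ if }\beta<\infty,\qquad
\psi(\lambda)=\frac\kappa2\,\lambda\cdot\Gamma\lambda\ \text{ if }\beta=\infty.
\end{equation}

\begin{theorem}[Shape]\label{th:shape}\leavevmode
\begin{itemize}
\item[(a)] Assume that $\beta<\infty$, and let $K=\{x\in\R^d:\lambda\cdot x\le1+\psi(\lambda)\text{ for all }\lambda\}$. Then $K$ is a convex body with $0$ in its interior. Almost surely, for every $\eps\in(0,1)$ and all large $t$,
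\[\Z^d\cap(1-\eps)(\log t)K\ \subset\ V_t\ \subset\ (1+\eps)(\log t)K.\]
In particular $R_t\sim|K|(\log t)^d$ almost surely.
\item[(b)] Assume that $\beta=\infty$ and $\delta<1/2$. Then, almost surely in the Hausdorff metric,
\[\frac{V_t}{\sqrt{2(1-2\delta)s(t)\log t}}\longrightarrow B(1).\]
Assume moreover that $\delta<2/d$, and let $r(t)^2=2\big(1-\delta\max\{2,d/2\}\big)s(t)\log t$. Then, almost surely, $\Z^d\cap B((1-\eps)r(t))\subset V_t$ for every $\eps\in(0,1)$ and all large $t$, and
\[R_t\sim|B(1)|\,r(t)^d.\]
\item[(c)] Assume that $\delta>1/2$. Then $V_t/\sqrt{s(t)}$ converges in distribution, in the Hausdorff metric, to $\{W_u:0\le u\le1\}$, where $W$ is a Brownian motion with covariance $\kappa\Gamma$.
\end{itemize}
\end{theorem}

\begin{remark}[Discussion of the phases]
Around time $t$, the tree of runs has about $s=s(t)$ generations, each of width about $N=1/h(t)$. Two ancestral lines merge after about $N$ generations. If $\delta<1/2$, about $N/s=t^{1-2\delta+o(1)}$ families evolve almost independently, and the farthest one sets the radius in (b). If $\delta>1/2$, then $N\ll s$ and all runs stay close to a single line. When $d\le4$, the two radii in (b) agree. When $d\ge5$ and $0<\delta<2/d$, a completely visited core is surrounded by a macroscopic shell in which the visited sites have vanishing density.
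\end{remark}

\subsection{The number of visited sites}
For $d\ge3$, define
\[H(t)=s(t)\sqrt t\quad(d=3),\qquad H(t)=s(t)^2\log t\quad(d=4),\qquad H(t)=s(t)^{d/2}\quad(d\ge5).\]
We write $R_t\asymp_\PP f(t)$ if $R_t/f(t)$ and $f(t)/R_t$ are both tight as $t\to\infty$.

\begin{theorem}[Range]\label{th:range}\leavevmode
\begin{itemize}
\item[(a)] Almost surely, $\log R_t/\log t$ converges to $\min\{\delta d/2,1\}$ if $d\ne3$, and to $\min\{3\delta/2,(1+\delta)/2\}$ if $d=3$.
\item[(b)] Assume that $\delta>1/2$. If $d=1$, then $R_t\asymp_\PP\sqrt{s(t)}$. If $d=2$, then
\[\frac{\log t}{s(t)}\,R_t\longrightarrow\frac{2|B(1)|}{2\delta-1}\quad\text{in probability.}\]
\item[(c)] Assume that $d\ge3$ and $t=O(H(t))$, which is the case if $\delta>\min\{1/2,2/d\}$. Then
\[R_t\asymp_\PP\sqrt{t\,s(t)}\quad(d=3),\qquad R_t\asymp_\PP t/\log t\quad(d=4),\qquad R_t\asymp_\PP t\quad(d\ge5).\]
\end{itemize}
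\end{theorem}

\subsection{Recurrence}
We call $X$ \emph{recurrent} if, almost surely, it visits every site infinitely often. We call it \emph{transient} if $\|X(t)\|\to\infty$ almost surely.

\begin{theorem}[Recurrence criterion]\label{th:rec}
If $d\le2$, then $X$ is recurrent. If $d\ge3$, then $X$ is recurrent when
\[\sum_{t\ge1}\frac1{t+H(t)}=\infty,\]
and transient otherwise.
\end{theorem}

\begin{remark}[Discussion of the first-moment criterion]
The expected number of returns to $0$ is infinite whenever $\sum s(t)^{-d/2}=\infty$ (see Lemma~\ref{lem:Q}). For $d=3$ and $1/2<\delta<2/3$, the walk is therefore transient with infinitely many expected returns.

For the stretched exponential kernel with $\delta\le1/2$, Theorem 4(a) of \cite{MUB} states that recurrence holds if and only if $\delta d\le2$. In the version that we consulted, recurrence is deduced from L\'evy's Borel--Cantelli lemma, applied with a filtration to which the return events are not adapted. The example above shows that such an argument cannot work in general, so we do not use that result. Theorem~\ref{th:rec} confirms its statement under (A2).
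\end{remark}

\subsection{Examples}
Take simple random walk, and geometric run lengths with parameter $q\in(0,1)$. For uniform memory, which is the original model of \cite{BSS}, the limit shape is
\[K=\Big\{x:\ \lambda\cdot x\le\frac q{1-(1-q)\varphi(\lambda)}\ \text{ whenever }(1-q)\varphi(\lambda)<1\Big\},\qquad\varphi(\lambda)=\frac1d\sum_{i=1}^d\cosh\lambda_i.\]
For $\mu(t)=\exp(\gamma t^\delta)$ in the plane,
\[R_t\sim\frac{\pi(1-q)\gamma}q\,t^\delta\times\begin{cases}(1-2\delta)\log t&\text{almost surely, if }0<\delta<1/2,\\ \big((2\delta-1)\log t\big)^{-1}&\text{in probability, if }1/2<\delta<1.\end{cases}\]
For this kernel and $d\ge3$, the walk is recurrent if and only if $\delta\le\min\{1/2,2/d\}$. If instead $s(t)\sim\sqrt t\,(\log t)^a$, it is recurrent if and only if $a\le1$ when $d=3$, and if and only if $a\le0$ when $d=4$.

We do not identify the limit shape at $\delta=1/2$, nor the constants in Theorem~\ref{th:range}(c).

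\subsection{Plan of the paper}
Section~\ref{sec:tree} describes the tree of runs and states four key estimates. We deduce Theorem~\ref{th:shape} from them in Section~\ref{sec:shape}, and Theorems~\ref{th:range} and~\ref{th:rec} in Section~\ref{sec:range}. The key estimates are proved in Section~\ref{sec:key}.

\section{The tree of runs}\label{sec:tree}

\subsection{Conditioning on the run lengths}
We use the standard properties of regularly varying functions \cite{BGT} without comment. For $j\ge1$ and $0\le k<L_j$, let
\[p_{j,k}=\frac{\mu(T_{j-1}+k)}{\bar\mu(T_j-1)},\qquad p_j=\sum_{k<L_j}p_{j,k},\qquad h_j=h(\lfloor mj\rfloor),\qquad s_n=m\sum_{j=1}^nh_j\sim s(\lfloor mn\rfloor).\]

\begin{lemma}\label{lem:env}
There is $\eta_0>0$ such that the following hold almost surely.
\begin{itemize}
\item[(a)] $T_n\sim mn$, $L_n=O(\log n)$, and $p_{j,k}\sim h_j$ uniformly in $k<L_j$. In particular $p_j\sim L_jh_j\to0$.
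\item[(b)] For every $f\ge0$ with $f(\ell)=O(e^{\eta_0\ell})$, as $a\to\infty$ and uniformly over $b$ with $s_b-s_a\ge1$,
\[\sum_{a<j\le b}h_jf(L_j)=\Big(\frac{\E f(L)}m+o(1)\Big)(s_b-s_a).\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first two claims follow from (A2). They imply that $h(t)\sim h_j$ uniformly over the times $t$ of run $j$. Hence $1-p_j$, which is the product of the $1-h(t)$ over these times, tends to $1$. Since $(1-p_j)h(t)\le p_{j,k}\le h(t)$ for $t=T_{j-1}+k$, the third claim follows.

(b) Let $\gamma=(1-\delta)/2$. Choose $r>6/\gamma$, and then $\eta_0$ with $\E e^{2r\eta_0L}<\infty$. Cut the integers into consecutive blocks, a block that starts at $j$ having length $\lceil j^\gamma\rceil$. Let $f$ be the indicator of an integer, or $f(\ell)=e^{2\eta_0\ell}$. By the Marcinkiewicz--Zygmund inequality, the average of $f(L_i)$ over this block differs from $\E f(L)$ by more than $j^{-\gamma/3}$ with probability $O(j^{-\gamma r/6})$. By Borel--Cantelli, the block averages converge to $\E f(L)$. By truncation, this extends to all $f(\ell)=O(e^{\eta_0\ell})$. Finally, $h_i$ is asymptotically constant on each block, and an incomplete block contributes $O(j^\gamma h_j)=o(1)$.
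\end{proof}

\emph{From now on we condition on a typical sequence $(L_j)$.} The symbols $\PP$ and $\E$ denote conditional probability and expectation, except in expressions involving the generic variable $L$. Constants $c,C>0$ may depend on the sequence. The unconditional statements follow by Fubini's theorem and dominated convergence.

Let $\V_n=V_{T_n-1}$ be the set of sites visited by the first $n$ runs. Since $T_n\sim mn$ and $L_n=O(\log n)$, it is enough to prove our results for $\V_n$. Since $\V_n$ increases and our normalisations are regularly varying, it is enough to prove almost sure asymptotics along the \emph{geometric sequences} $n=\lfloor(1+\eta)^k\rfloor$, for arbitrarily small $\eta>0$.

\subsection{The branching structure}
The following is a version of the construction in \cite[Section 2]{MUB}. For $i>j\ge1$, take independent variables $F_{i,j}$, equal to $k<L_j$ with probability $p_{j,k}$ and to a symbol $*$ with probability $1-p_j$. The \emph{parent} of run $i\ge2$ is the largest $j<i$ with $F_{i,j}\ne*$; it exists because $p_1=1$. We call $F_{i,j}$ the \emph{offset}, and set $Y_i=Y_j+Z^j_{F_{i,j}}$. This defines the monkey walk, because
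\[p_{j,k}\prod_{j<l<i}(1-p_l)=\frac{\mu(T_{j-1}+k)}{\bar\mu(T_{i-1}-1)}.\]

For a measure $\nu$ and a function $g$ on $\Z^d$, write $\nu(g)=\sum_y\nu(y)g(y)$ and $(\nu g)(y)=\sum_z\nu(z)g(y+z)$. Products of measures are convolutions. Let $\omega_j$ be the random probability measure that puts mass $p_{j,k}/p_j$ at $Z^j_k$ for each $k<L_j$, and define
\[\bar\omega_j=\E\omega_j,\qquad Q_j=(1-p_j)\boldsymbol\delta_0+p_j\bar\omega_j,\qquad Q_{a,b}=Q_{a+1}\cdots Q_b,\]
where $\boldsymbol\delta_0$ is the Dirac mass at $0$. Let $\pi_j$ be the $\mu$-weighted occupation measure of the first $j$ runs, normalised to have mass $1$. It is supported on $\V_j$, and
\begin{equation}\label{eq:urn}
\pi_j(g)=(1-p_j)\pi_{j-1}(g)+p_j(\omega_jg)(Y_j).
\end{equation}
Let $\F_a=\sigma(F_{i,j},Z^i:i\le a)$ and $\G_a=\sigma(F_{i,j},Z^j:j>a)$. These $\sigma$-fields are independent. Given $\F_{j-1}$, the site $Y_j$ has law $\pi_{j-1}$ and is independent of $Z^j$.

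Every run counts as its own ancestor. For $i>a$, let $r_a(i)$ be the smallest ancestor of $i$ that exceeds $a$. Revealing the variables $(F_{\cdot,j},Z^j)$ in decreasing order of $j$ gives the following facts.
\begin{itemize}
\item[(T1)] $r_a(i)$ and $Y_i-Y_{r_a(i)}$ are $\G_a$-measurable. For $a\ge1$, given $\F_a$ and $\G_a$, each $Y_{r_a(i)}$ has law $\pi_a$.
\item[(T2)] Each $j<i$ is an ancestor of $i$ with probability $p_j$, and then contributes a displacement of law $\bar\omega_j$, independently over $j$ (compare \cite[Corollary 8]{MUB}). So $Y_i-Y_{r_a(i)}$ has law $Q_{a,i-1}$.
\item[(T3)] Ancestral lines that have not yet merged make their choices at $j$ independently.
\end{itemize}
In particular $\PP(Y_i\in\cdot\,|\,\F_a)=\pi_aQ_{a,i-1}$ and $\E\pi_n=Q_{0,n}$.

\begin{lemma}\label{lem:fourier}
Let $\nu$ be a law on $\Z^{d'}$ whose support is finite and generates $\Z^{d'}$. Let $\nu_k$ be finitely many laws with $\nu_k\ge\frac12\boldsymbol\delta_0+c_k\nu$, where $c_k\ge0$. Then $\prod_k|\hat\nu_k(\theta)|\le\exp(-c|\theta|^2\sum_kc_k)$ on $[-\pi,\pi]^{d'}$, and the atoms of the convolution of the $\nu_k$ are at most $C(1+\sum_kc_k)^{-d'/2}$.
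\end{lemma}

\begin{proof}
We have $|\hat\nu_k|\le|\frac12+c_k\hat\nu|+\frac12-c_k\le1-\frac12c_k(1-\operatorname{Re}\hat\nu)$, and $1-\operatorname{Re}\hat\nu(\theta)\ge c|\theta|^2$. The second claim follows by Fourier inversion.
\end{proof}

\begin{lemma}\label{lem:Q}
Let $0\le a\le b$, $\sigma=s_b-s_a$ and $c_0=(2\pi)^{-d/2}\det(\kappa\Gamma)^{-1/2}$.
\begin{itemize}
\item[(a)] $\sup_xQ_{a,b}(x)\le C(1+\sigma)^{-d/2}$. As $\sigma\to\infty$, the measure $Q_{a,b}$ rescaled by $\sqrt\sigma$ converges to $\mathcal N(0,\kappa\Gamma)$, and $\sigma^{d/2}Q_{a,b}(x)=c_0e^{-\|x\|^2/2\sigma}+o(1)$ uniformly in $a$ and $x$.
\item[(b)] For every $\eps\in(0,1)$ there are $c,C$ such that, for all $r\ge0$,
\[Q_{a,b}(\|x\|\ge r)\le C\exp\Big(-\min\Big\{\frac{(1-\eps)r^2}{2\sigma+C},\,cr\Big\}\Big).\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:env}, the covariance of $Q_{a,b}$ is $\sum_{j,k}kp_{j,k}\Gamma\sim\sigma\kappa\Gamma$, and the third moments of the $Q_j$ add up to $O(\sigma)$. So Lyapunov's central limit theorem applies. Lemma~\ref{lem:fourier}, with $c_j=p_{j,1}\one_{L_j\ge2}$ for large $j$, gives $|\hat Q_{a,b}(\theta)|\le Ce^{-c\sigma|\theta|^2}$. Fourier inversion and dominated convergence give the two local statements.

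(b) Since $\varphi\ge1$,
\begin{equation}\label{eq:mgf}
\log Q_{a,b}(e^{\lambda\cdot x})\le\sum_{a<j\le b}\sum_{k<L_j}p_{j,k}\big(\varphi(\lambda)^k-1\big)\le(\varphi(\lambda)-1)\sum_{a<j\le b}\sum_{k<L_j}p_{j,k}\,k\,\varphi(\lambda)^k.
\end{equation}
Given $\eps'>0$, Lemma~\ref{lem:env} bounds this by $(1+\eps')(\sigma+C)\,\kappa\lambda\cdot\Gamma\lambda/2$ for $\lambda$ in a neighbourhood of $0$. Apply Chernoff's bound in a finite net of directions.
\end{proof}

In particular, if $\beta=\infty$ and $c,\gamma>0$ are fixed, then, uniformly over $s_b-s_a\le\gamma s_n$,
\begin{equation}\label{eq:tail}
Q_{a,b}\big(\|x\|^2\ge2c\gamma s_n\log n\big)\le n^{-c+o(1)}.
\end{equation}

\subsection{Key estimates}\label{sub:key}
The first estimate says that the random measure $\pi_j$ transports mass almost as well as its mean does.

\begin{proposition}\label{pr:transport}
Let $1\le a<b$, $\alpha>0$ and $E,E'\subset\Z^d$. Assume that $Q_{a,b}(E'-y)\ge\alpha$ for all $y\in E$. Then
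\[\PP\Big(\pi_b(E')<\frac\alpha2\pi_a(E)\,\Big|\,\F_a\Big)\le\exp\Big(-\frac{\alpha^2\pi_a(E)}{16\sum_{a<j\le b}p_j^2}\Big).\]
\end{proposition}

For the other three estimates we assume that $\delta>0$ and that $n$ is large. We write
\[s=s_n,\qquad N=\frac1{h_n},\qquad G=G_n=\sum_{1\le k\le s}\frac{\min\{k,N\}}{k^{d/2}},\qquad D=D_n=1+\frac{Gs^{d/2}}n.\]
Then $sN\asymp n$, $s=n^{\delta+o(1)}$ and $N=n^{1-\delta+o(1)}$. Direct summation gives
\begin{equation}\label{eq:G}
\begin{gathered}
D\le C\quad(d=1),\qquad D\le C\log n\quad(d=2),\qquad nD\asymp n+H(n)\quad(d\ge3),\\
G\asymp\min\{N,s\}^{1/2}\quad(d=3),\qquad G\asymp\log n\quad(d=4),\qquad G\asymp1\quad(d\ge5).
\end{gathered}
\end{equation}
If $\delta<1/2$, then $G=\sum_{k\le s}k^{1-d/2}$, and so
\begin{equation}\label{eq:G2}
ns^{-d/2}/G=n^{1-\delta\max\{2,d/2\}+o(1)}.
\end{equation}
Fix $0<\theta_0<\theta_1<\theta_2<\theta_3$, on which constants may depend. Let
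\[a_k=\lfloor\theta_kn\rfloor,\qquad\I=(a_2,a_3]\cap\Z,\qquad\Lambda_x=\#\{i\in\I:Y_i=x\}.\]
For $a_0\le j\le a_3$ we have $h_j\asymp1/N$ and $p_j\asymp L_j/N$. Also $s_{a_{k+1}}-s_{a_k}\asymp s$. By Lemma~\ref{lem:env}(b), for $a_0\le a\le b\le a_3$,
\begin{equation}\label{eq:sums}
\sum_{a<j\le b}p_jL_j+N\sum_{a<j\le b}p_j^2\le C\Big(1+\frac{b-a}N\Big).
\end{equation}

\begin{proposition}\label{pr:two}
For all $x$, $\E[\Lambda_x^2\,|\,\F_{a_0}]\le Cn^2s^{-d}D$. Moreover $\sum_x\E\Lambda_x^2\le Cn^2s^{-d/2}D$. If $d=2$ and $\delta>1/2$, then $\PP(Y_i=Y_{i'})\le C(\log n)/N$ for distinct $i,i'\in\I$.
\end{proposition}

\begin{proposition}\label{pr:miss}
Assume that $0<\delta<1/2$. For every $A>0$ there is $c>0$ such that, for all $x$,
\[\PP(\Lambda_x=0\,|\,\F_{a_0})\le\exp\big(-c\,\pi_{a_0}(B(x,A\sqrt s))\,ns^{-d/2}/G\big).\]
\end{proposition}

\begin{proposition}\label{pr:hit}
Assume that $d\ge3$. Let $P_n(x)$ be the probability that some run $j\in(n,2n]$ visits $x$. Then $\sup_xP_n(x)\le Cns^{-d/2}/G$ and $\sum_xP_n(x)\le Cn/G$.
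\end{proposition}

\section{Proof of Theorem~\ref{th:shape}}\label{sec:shape}

Let $I(z)=\sup_\lambda\{\lambda\cdot z-\psi(\lambda)\}$. If $\beta=\infty$, then $I(z)=\|z\|^2/2$; if $\beta<\infty$, then $K=\{I\le1\}$. The function $\psi$ is non-negative, finite near $0$, and superlinear. Hence $I$ is finite, convex and continuous, $I(0)=0$, and the level sets of $I$ are compact. In particular $K$ is a convex body with $0$ in its interior. Put
\[\varrho_n=\log n\ \text{ if }\beta<\infty,\qquad\varrho_n=\sqrt{s_n\log n}\ \text{ if }\beta=\infty.\]

\subsection{Inner bounds}

\begin{lemma}\label{lem:mass}
Assume that $\delta<1/2$, and let $0<c<c'<1-2\delta$. Almost surely, for all large $n$ in a given geometric sequence and all $x\in\Z^d$ with $I(x/\varrho_n)\le c$, we have $\pi_n(B(x,\sqrt{s_n}))\ge n^{-c'}$. If $\delta=0$, we even have $\pi_n(x)\ge n^{-c'}$.
\end{lemma}

\begin{proof}
We carry mass from the origin to $x$ through a chain of balls.

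\emph{Step 1: one link of the chain.} Fix $c<c_1<c_2<c'$. Choose $\eps\in(0,1/2)$ such that the $2\eps$-neighbourhood of $(1-\eps)^{-1}\{I\le c\}$ lies in $\{I\le c_1\}$. Let $\mathcal Y$ be the L\'evy process with Laplace exponent $\psi$. Take the open balls of radius $\eps/2$ centred at the points of a finite $\eps/2$-net of $\{I\le c_1\}$. By Cram\'er's theorem \cite{DZ}, there is an integer $A\ge2/\beta$ such that $\mathcal Y_A/A$ falls in each of these balls with probability at least $3e^{-c_2A}$. Set
\[M=\lceil(\log n)/A\rceil,\qquad k_0=\lceil\eps M\rceil,\qquad\zeta=\varrho_n/M,\qquad n_k=\min\{j:s_j\ge ks_n/M\},\]
so that $n_M=n$.

Uniformly in $k_0\le k<M$, the measure $Q_{n_k,n_{k+1}}$ rescaled by $\zeta$ converges weakly to the law of $\mathcal Y_A/A$. For $\beta=\infty$, this is Lemma~\ref{lem:Q}(a), since $s_n/M\to\infty$ and $s_n/(M\zeta^2)\to1/A$. For $\beta<\infty$, we have $\zeta\to A$ and $s_{n_{k+1}}-s_{n_k}\to\beta A$. By Lemma~\ref{lem:env}, the sums of $p_j$ and of $p_{j,l}\one_{L_j>l}$ over $n_k<j\le n_{k+1}$ tend to $\beta A$ and $\beta A\,\PP(L>l)/m$ respectively. Since $p_j\to0$, we obtain the compound Poisson limit with exponent $A\psi$. Therefore, for large $n$,
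\begin{equation}\label{eq:link}
Q_{n_k,n_{k+1}}\big(B(\zeta z,\eps\zeta)\big)\ge\alpha:=2e^{-c_2A}\qquad\text{whenever }I(z)\le c_1.
\end{equation}

\emph{Step 2: the noise.} By (A3), $s_j/\log j$ is asymptotically equivalent to a non-decreasing sequence, because it is asymptotically a logarithmic average of one. Hence $n_k\ge n^{k/M-o(1)}$ uniformly in $k_0\le k\le M$. Since $p_j\le j^{\delta-1+o(1)}$,
\begin{equation}\label{eq:noise}
\sum_{j>n_k}p_j^2\le n^{-(1-2\delta)k/M+o(1)}.
\end{equation}

\emph{Step 3: the first ball.} Let $r_0=\sqrt{s_n}(\log n)^{1/4}=o(\varrho_n)$. By Lemma~\ref{lem:Q}(b) and Markov's inequality, $\pi_{n_{k_0}}(B(r_0))\ge1/2$ except with probability $O(e^{-c_3\sqrt{\log n}})$, for some $c_3>0$. This is summable along the geometric sequence. The ball $B(r_0)$ is covered by $O(M^d)$ balls of radius $\eps\zeta$ with centres in $B(r_0)$. So there is an $\F_{n_{k_0}}$-measurable $y\in B(r_0)$ with $\pi_{n_{k_0}}(B(y,\eps\zeta))\ge(\log n)^{-d-1}$.

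\emph{Step 4: the chain.} Given $x$, define for $k_0\le k\le M$
\[y_k=y+\frac{k-k_0}{M-k_0}(x-y),\qquad E_k=B(y_k,\eps\zeta),\qquad b_k=(\log n)^{-d-1}e^{-c_2A(k-k_0)}.\]
For $w\in E_k$, the point $(y_{k+1}-w)/\zeta$ is within $\eps+o(1)$ of $(1-\eps)^{-1}x/\varrho_n$. So \eqref{eq:link} gives $Q_{n_k,n_{k+1}}(E_{k+1}-w)\ge\alpha$. Also $b_k\ge n^{-c_2k/M-o(1)}$. By Proposition~\ref{pr:transport} and \eqref{eq:noise},
\[\PP\big(\pi_{n_k}(E_k)\ge b_k,\ \pi_{n_{k+1}}(E_{k+1})<b_{k+1}\big)\le\exp\big(-n^{\eps(1-2\delta-c_2)-o(1)}\big).\]
There are polynomially many pairs $(x,k)$. By Borel--Cantelli, eventually $\pi_n(E_M)\ge b_M\ge n^{-c'}$ for all $x$. Since $E_M\subset B(x,\sqrt{s_n})$, the first claim follows.

If $\delta=0$, replace the last ball by $\{x\}$. For $w\in E_{M-1}\cap\Z^d$ we have $\|x-w\|\le C\zeta$, and so $Q_{n_{M-1},n}(x-w)\ge n^{-o(1)}$. For $\beta=\infty$, this follows from Lemma~\ref{lem:Q}(a), as $s_n=n^{o(1)}$. For $\beta<\infty$, it holds because $\mathcal Y_A$ charges every site. The last link then works with $\alpha=n^{-o(1)}$.
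\end{proof}

By convexity, $(1-\eps)K\subset\{I\le1-\eps\}$. So Lemma~\ref{lem:mass} gives the inner inclusion in (a), and the inner inclusion in (b) when $\delta=0$. Since $\sqrt{s_n}=o(\varrho_n)$, it also gives the inner half of the Hausdorff convergence in (b).

Now let $0<\delta<\min\{1/2,2/d\}$ and $0<c<c'<1-\delta\max\{2,d/2\}$. Apply Proposition~\ref{pr:miss} with $\theta_0=1$, $\theta_3=1+\eta$ and $A=1$. On the event that the conclusion of Lemma~\ref{lem:mass} holds at $n$, \eqref{eq:G2} shows that each site with $\|x\|^2\le2cs_n\log n$ lies outside $\V_{\lfloor(1+\eta)n\rfloor}$ with conditional probability at most $\exp(-n^{\gamma})$, for some $\gamma>0$. A union bound and Borel--Cantelli show that eventually all these sites are visited. As $\eta$ is arbitrary, the inner inclusion in (b) follows.

\subsection{The outer bound in (a)}
Fix $\lambda$ with $\psi(\lambda)<\infty$. We have $h_j\sim\beta/(mj)$. By the strong law of large numbers for $(L_j)$ and Abel summation, the middle term of \eqref{eq:mgf} with $(a,b)=(0,n)$ is $(\psi(\lambda)+o(1))\log n$. The strong law also gives $\sum_{i\le n}\sum_{k<L_i}\varphi(\lambda)^k=O(n)$. Thus
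\[\E\sum_{t<T_n}e^{\lambda\cdot X(t)}\le n^{1+\psi(\lambda)+o(1)}.\]
By Markov's inequality along $n=2^k$, almost surely $\max_{x\in\V_n}\lambda\cdot x\le(1+\psi(\lambda)+o(1))\log n$. The boundary of $(1+\eps)K$ is compact, so it is covered by finitely many open half-spaces $\{\lambda\cdot x>(1+\eps/2)(1+\psi(\lambda))\}$. These half-spaces then cover the complement of $(1+\eps)K$. This proves (a).

\subsection{The outer bounds in (b)}
Each of the first $n$ runs stays within $O(\log n)=o(\varrho_n)$ of its starting point, so it suffices to control the $Y_i$. By \eqref{eq:tail} and a union bound, whenever $\beta=\infty$ and $c>1$,
\begin{equation}\label{eq:crude}
\V_n\subset B\big(\sqrt{2cs_n\log n}\big)\quad\text{for all large $n$, almost surely.}
\end{equation}
This settles the case $\delta=0$. For $\delta>0$, we count families instead of runs.

\begin{lemma}\label{lem:roots}
Assume that $0<\delta<1/2$. Fix $0<\theta<\theta'$, and let $a=\lfloor\theta n\rfloor$ and $b=\lfloor\theta'n\rfloor$. Then $\E\#\{r_a(i):b<i\le n\}\le n^{1-2\delta+o(1)}$.
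\end{lemma}

\begin{proof}
We may assume that $b<n$. For $a\le j\le b$, let $\mathcal N_j=\#\{r_j(i):b<i\le n\}$ and $k_j=\E\mathcal N_j$. Given $\G_j$, each of these $\mathcal N_j$ runs has parent $j$ independently with probability $p_j\ge p:=c/N$, and those that do are merged. Hence
\[\E[\mathcal N_{j-1}\,|\,\G_j]\le\mathcal N_j-f(\mathcal N_j),\qquad f(k)=kp-1+(1-p)^k.\]
As $f$ is convex, $k_{j-1}\le k_j-f(k_j)$. For $k\ge2$ we have $f(k)\ge\min\{kp,k^2p^2\}/(4e)$: use Taylor's formula in $p$ when $p\le1/k$, and convexity in $p$ otherwise.

Let $k^*=C'N^2(\log n)/n$, which lies in $[2,1/p]$ for large $n$. Suppose that $k_a>k^*$. Then every $k_j$ exceeds $k^*$, so $k_{j-1}\le k_j(1-k^*p^2/(4e))$. Since $k_b\le n$ and $b-a\asymp n$, this gives $k_a<1$ if $C'$ is large, a contradiction. So $k_a\le k^*=n^{1-2\delta+o(1)}$.
\end{proof}

Let $c>1-2\delta$, fix $\eta>0$, and put $b_k=\lfloor k\eta n\rfloor$. To a run $i\le n$ attach the level $a(i)=0$ if $i\le b_2$, and $a(i)=b_k$ if $b_{k+1}<i\le b_{k+2}$ with $k\ge1$. For large $n$ we have $s_{i-1}-s_{a(i)}\le2(2\eta)^\delta s_n$. By (T2) and \eqref{eq:tail}, except with probability $n^{-1+o(1)}$,
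\[\|Y_i-Y_{r_{a(i)}(i)}\|^2\le8(2\eta)^\delta s_n\log n\qquad\text{for all }i\le n.\]
We have $Y_{r_0(i)}=0$. For each of the finitely many other levels, use (T1), Lemma~\ref{lem:roots} and \eqref{eq:tail}. They show that all the points $Y_{r_{a(i)}(i)}$ lie in $B(\sqrt{2cs_n\log n})$, except with probability $n^{1-2\delta-c+o(1)}$. Both error probabilities are summable along geometric sequences. Letting $\eta\downarrow0$ and $c\downarrow1-2\delta$ completes the proof of the Hausdorff convergence.

When $d\le4$ or $\delta=0$, the inner and outer radii agree, which gives the asymptotics of $R_t$. When $d\ge5$ and $0<\delta<2/d$, take $c>1-\delta d/2$. By \eqref{eq:tail}, the runs that start outside $B(\sqrt{2cs_n\log n})$ have expected total length at most $n^{1-c+o(1)}\le n^{-\gamma}s_n^{d/2}$, for some $\gamma>0$. By Markov's inequality along geometric sequences, they almost surely contribute $o(s_n^{d/2})$ sites. Hence $\limsup R_t/r(t)^d\le|B(1)|$, which proves (b).

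\subsection{Proof of (c)}
Follow the ancestors of run $n+1$, starting from run $1$, and concatenate the portion of each one up to the offset of the next. This gives a path $S_0,\dots,S_\Theta$ in $\V_n$, which we call the \emph{backbone}. Given the variables $F_{i,j}$, it is a random walk with steps distributed as $\xi$. We extend it to an infinite random walk $S$ independent of $\Theta$.

\begin{lemma}\label{lem:backbone}
Assume that $\delta>1/2$, and let $\eps>0$. With probability $1-O(n^{-2})$, we have $|\Theta-\kappa s|\le\eps s$, and every point of $\V_n$ is within distance $\ell_n=2\sqrt N(\log n)^2$ of the backbone.
\end{lemma}

\begin{proof}
By (T2), $\Theta$ is a sum of independent variables with values in $[0,C\log n]$, and its mean is $\sum_{j\le n}\sum_kkp_{j,k}\sim\kappa s$. So Bernstein's inequality gives the first claim.

Let $\gamma=(1-\delta)/3$. The runs $i\le n^\gamma$ stay within $Cn^\gamma\le\ell_n$ of the origin. For $n^\gamma<i\le n$, let $w_i=\lceil(\log n)^2/h_i^2\rceil$. Since $\delta>1/2$, we have $w_i=o(i)$ uniformly. Let $J$ be the last common ancestor of $i$ and $n+1$. By (T3),
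\[\PP(J<i-w_i)\le\prod_{i-w_i\le j<i}(1-p_j^2)\le e^{-c(\log n)^2}.\]
For $i-w_i-1\le a<i$, we have $s_{i-1}-s_a\le Cw_ih_i\le CN(\log n)^2$. By Lemma~\ref{lem:Q}(b), $\|Y_i-Y_{r_a(i)}\|\le\ell_n/2$ except with probability $Ce^{-c(\log n)^2}$. Take a union bound over $i$ and $a$. The claim follows, because $J=r_{J-1}(i)$, the site $Y_J$ is on the backbone, and run $i$ stays within $C\log n$ of $Y_i$.
\end{proof}

Since $\ell_n=o(\sqrt s)$, part (c) follows from Donsker's theorem.\qed

\section{Range and recurrence}\label{sec:range}

\subsection{Proof of Theorem~\ref{th:range}, except for the planar limit}
For $\delta=0$, part (a) follows from Theorem~\ref{th:shape}, and the other parts are void. Let $\delta>0$, and take $\theta_3=1$. By Cauchy--Schwarz, $\#\V_n\ge(\#\I)^2/\sum_x\Lambda_x^2$. So Proposition~\ref{pr:two} and Markov's inequality give, for all $\eps>0$,
\begin{equation}\label{eq:low}
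\PP\big(\#\V_n\le\eps s^{d/2}/D\big)\le C\eps,\qquad\text{where }s^{d/2}/D\asymp\min\{s^{d/2},n/G\}.
\end{equation}
For $d\ge3$, \eqref{eq:G} shows that $n/G_n$ is comparable to a regularly varying function of positive index. Summing Proposition~\ref{pr:hit} over dyadic intervals therefore gives
\begin{equation}\label{eq:up}
\E\#\V_n\le Cn/G.
\end{equation}
Apply \eqref{eq:low} with $\eps=k^{-2}$, and Markov's inequality to \eqref{eq:up}, along $n=2^k$. Together with \eqref{eq:crude} and \eqref{eq:G}, this shows that $\#\V_n=n^{o(1)}s^{d/2}/D$ almost surely, in every dimension. By \eqref{eq:G}, this is (a).

Under the assumption of (c), \eqref{eq:G} gives $s^{d/2}/D\asymp n/G\asymp ns^{d/2}/H(n)$. So (c) follows from \eqref{eq:low} and \eqref{eq:up}. For $d=1$ in (b), the lower bound is \eqref{eq:low}, and the upper bound follows from Theorem~\ref{th:shape}(c).

\subsection{The planar limit}
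Let $d=2$ and $\delta>1/2$. Here $c_0=1/(2|B(1)|)$. We set $v_n=s/(c_0(2\delta-1)\log n)$ and prove that $\#\V_n/v_n\to1$ in $L^1$.

\emph{Upper bound.} Fix $\eps>0$, and let $M=\lceil(\log n)^3\rceil$ and $k=\lceil(\kappa+\eps)s/M\rceil$. Let $W$ be the number of sites within distance $\ell_n$ of $\{S_0,\dots,S_k\}$, and let $b$ be the number of sites in $B(\ell_n)$. Put $k'=\lfloor k/\log n\rfloor$, so that $\log(k'/\ell_n^2)\sim(2\delta-1)\log n$. The local limit theorem for $S$ gives, uniformly in $\|y\|\le\ell_n$,
\[\sum_{j\le k'}\PP(\|y+S_j\|\le\ell_n)\ge(1-o(1))\,b\,\kappa c_0\log(k'/\ell_n^2).\]
Periodicity plays no role here, because $\ell_n\to\infty$. Apply the Markov property when $S$ first enters $B(x,\ell_n)$, and sum over $x$. The total time spent in these balls up to time $k+k'$ is $(k+k'+1)b$. Hence
\[\E W\le(1+o(1))\frac k{\kappa c_0(2\delta-1)\log n}.\]
Also $\E W^2\le C\,\E(\ell_n+\max_{j\le k}\|S_j\|)^4\le Ck^2$.

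On the event of Lemma~\ref{lem:backbone}, $\#\V_n$ is at most a sum of $M$ independent copies of $W$. This sum has mean at most $(1+\eps/\kappa+o(1))v_n$, and variance at most $Cs^2/M=o(v_n^2)$. Off this event, $\#\V_n\le Cn$. As $\eps$ is arbitrary,
\begin{equation}\label{eq:planarup}
\E(\#\V_n/v_n-1)_+\to0.
\end{equation}

\emph{Lower bound.} Take $\theta_3=1$ and $\theta_2=\theta$ small. Fix $\eps\in(0,1)$, and let $w=\lfloor N^{2-\eps}\rfloor$. For each site with $\Lambda_x>0$, let $i_x$ be the first $i\in\I$ with $Y_i=x$. Call $i\in\I$ \emph{early} if $i\le i_{Y_i}+w$, and \emph{late} otherwise. Give $i$ the weight $mh_i$. The total weight of $\I$ is $(1-\theta^\delta+o(1))s$.

By Proposition~\ref{pr:two}, the expected number of pairs $(i,i')\in\I^2$ with $|i-i'|\le w$ and $Y_i=Y_{i'}$ is at most $Cnw(\log n)/N$. Also $\E\#\V_n\le Cs$ by \eqref{eq:planarup}. By Cauchy--Schwarz, the expected number of early runs is at most $C(snw(\log n)/N)^{1/2}=o(n)$. So their expected weight is $o(s)$.

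Given $\F_{i_x}$, Lemma~\ref{lem:Q}(a) bounds the expected weight of the late runs that start at $x$ by
\[(c_0+o(1))\sum_{i_x+w<i\le n}\frac{mh_i}{s_{i-1}-s_{i_x}}\le(c_0+o(1))\log\frac{CsN}w\le(c_0+o(1))(2\delta-1+\eps)\log n.\]
Summing over $x$ gives
\[(1-\theta^\delta-o(1))s\le(c_0+o(1))(2\delta-1+\eps)(\log n)\,\E\#\V_n.\]
Thus $\liminf\E\#\V_n/v_n\ge1$. With \eqref{eq:planarup}, this completes the proof of Theorem~\ref{th:range}.\qed

\subsection{Proof of Theorem~\ref{th:rec}}
Fix a site $x$. First let $\delta=0$, in which case the series diverges. If $x$ were visited finitely often, then $\pi_n(x)\le C/\bar\mu(T_n-1)\le Cn^{-\gamma}$ for a fixed $\gamma>0$, because $\beta>0$. This contradicts Lemma~\ref{lem:mass} with $c'<\gamma$.

Now let $\delta>0$. By \eqref{eq:G}, the sum $\sum_k1/D_{4^k}$ is infinite when $d\le2$. When $d\ge3$, it is infinite exactly when the series in the theorem diverges, and the same holds for $\sum_k1/D_{2^k}$.

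If these sums are finite, then $d\ge3$, and Proposition~\ref{pr:hit} gives $P_n(x)\le C/(D_n-1)$. This is summable along $n=2^k$, so almost surely $x$ is visited finitely often.

Suppose that the sums are infinite. Take $(\theta_0,\theta_1,\theta_2,\theta_3)=(1,2,3,4)$ and $n=4^k$. Let $\mathcal A_k$ be the event that $\pi_n(B(x,A\sqrt s))\ge1/2$. Given $\eps>0$, Lemma~\ref{lem:Q}(b) lets us choose $A$ such that $\PP(\mathcal A_k)\ge1-\eps$ for all large $k$. On $\mathcal A_k$, Lemma~\ref{lem:Q}(a) gives $\E[\Lambda_x\,|\,\F_n]\ge cns^{-d/2}$. By Proposition~\ref{pr:two} and Cauchy--Schwarz,
\[\PP(\Lambda_x>0\,|\,\F_{4^k})\ge c\,\one_{\mathcal A_k}/D_{4^k}.\]
Markov's inequality, applied to the partial sums of $\sum_k\one_{\mathcal A_k^c}/D_{4^k}$, shows that $\sum_k\one_{\mathcal A_k}/D_{4^k}=\infty$ with probability at least $1-2\eps$. As $\eps$ is arbitrary, the conditional probabilities above have an infinite sum almost surely. The event $\{\Lambda_x>0\}$ belongs to $\F_{4^{k+1}}$. So L\'evy's extension of the Borel--Cantelli lemma shows that it occurs for infinitely many $k$.\qed

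\section{Proofs of the key estimates}\label{sec:key}

\subsection{A comparison with a branching process}
The next lemma rests on the inequality $1-z\le e^{-z}$, which replaces the single new run at each step by a Poisson number of runs.

\begin{lemma}\label{lem:laplace}
Let $1\le a<b$, and let $u_b,f_{a+1},\dots,f_b$ be bounded non-negative functions on $\Z^d$. Put $w_b=0$ and, for $a<j\le b$,
\[u_{j-1}=Q_ju_j+f_j,\qquad w_{j-1}=Q_jw_j+p_j^2\,\bar\omega_j(u_j^2)+f_j^2.\]
Here $\bar\omega_j(u_j^2)$ denotes the function $y\mapsto\sum_z\bar\omega_j(z)u_j(y+z)^2$. Then
\[\E\Big[\exp\Big(-\pi_b(u_b)-\sum_{a<j\le b}f_j(Y_j)\Big)\,\Big|\,\F_a\Big]\le\exp\big(-\pi_a((u_a-w_a)_+)\big).\]
\end{lemma}

\begin{proof}
Define $g_b=u_b$ and $g_{j-1}=(1-p_j)g_j+1-\E e^{-p_j\omega_jg_j-f_j}$. By \eqref{eq:urn},
\[\E\big[e^{-\pi_j(g_j)-f_j(Y_j)}\,\big|\,\F_{j-1}\big]=e^{-(1-p_j)\pi_{j-1}(g_j)}\Big(1-\pi_{j-1}\big(1-\E e^{-p_j\omega_jg_j-f_j}\big)\Big)\le e^{-\pi_{j-1}(g_{j-1})}.\]
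So the left-hand side in the lemma is at most $e^{-\pi_a(g_a)}$. Since $0\le1-e^{-z}\le z$ for $z\ge0$, we have $0\le g_j\le u_j$. Since $1-e^{-z}\ge z-z^2/2$, Jensen's inequality gives
\[g_{j-1}\ge Q_jg_j+f_j-p_j^2\,\bar\omega_j(u_j^2)-f_j^2.\]
By backward induction, $g_j\ge u_j-w_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:transport}]
Let $v=\sum_{a<j\le b}p_j^2$ and $\tau=\alpha/(4v)$. Take $u_b=\tau\one_{E'}$ and $f_j=0$. Then $u_j\le\tau$, so $w_a\le\tau^2v=\tau\alpha/4$, while $u_a\ge\tau\alpha$ on $E$. By Lemma~\ref{lem:laplace} and Markov's inequality, the probability in question is at most $\exp((\frac12-\frac34)\tau\alpha\pi_a(E))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:miss}]
Take $a=a_0$, $b=a_3$, $u_b=0$, and $f_j=\tau\one_{\{x\}}\one_{j\in\I}$ with $\tau>0$. Then
\[u_j(y)=\tau\sum_{i\in\I,\,i>j}Q_{j,i-1}(x-y).\]
Put $\mathfrak m=ns^{-d/2}$. By Lemma~\ref{lem:Q}(a), $u_{a_0}\ge c\tau\mathfrak m$ on $B(x,A\sqrt s)$, and $u_j\le C\tau\mathfrak m$ everywhere for $j\le a_1$. Moreover, for every $j$,
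\[\sum_yu_j(y)^2\le2\tau^2\sum_{j<i\le i'\le a_3}\sup_zQ_{j,i'-1}(z)\le C\tau^2\sum_{l\le a_3}l\,(1+l/N)^{-d/2}\le C\tau^2N^2G.\]
The function $w_{a_0}$ equals $\tau u_{a_0}+\sum_jp_j^2\,Q_{a_0,j-1}\bar\omega_j(u_j^2)$. For $j\le a_1$, we use the uniform bound on $u_j$. For $j>a_1$, we use that the atoms of $Q_{a_0,j-1}\bar\omega_j$ are at most $Cs^{-d/2}$. By \eqref{eq:sums}, $\sum_jp_j^2\le Cs/N$. Hence
\[w_{a_0}\le C\tau^2\Big(\mathfrak m+\frac sN\mathfrak m^2+\frac sNs^{-d/2}N^2G\Big)\le C\tau^2\mathfrak mG,\]
where we used $\mathfrak ms/N\asymp s^{2-d/2}\le CG$. Choose $\tau=c'/G$ with $c'$ small. Then $u_{a_0}-w_{a_0}\ge c\mathfrak m/G$ on $B(x,A\sqrt s)$. Since $\one_{\Lambda_x=0}\le e^{-\tau\Lambda_x}$, Lemma~\ref{lem:laplace} concludes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:two}}
Let $i<i'$ be in $\I$, and let $J\le i$ be their last common ancestor. Condition on $J=j$ for some $j>a_1$, or on $J\le a_1$. By (T2) and (T3), the contributions of the different runs $l>\max\{J,a_1\}$ to $(Y_i,Y_{i'})$ remain independent. They are also independent of the contributions of the earlier runs. Such a run $l\ne i$, $l<i'$, lies on neither line with probability at least $1/2$. If $L_l\ge2$, it lies only on the line of $i'$, with offset $1$, with probability at least $c/N$. If also $l<i$, the same holds for the line of $i$.

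Given $J\le a_1$, apply Lemma~\ref{lem:fourier} to the runs $l\in(a_1,a_2]$, once in $\Z^{2d}$ and once in $\Z^d$. It shows that $Y_i=Y_{i'}=x$ has probability at most $Cs^{-d}$ given $\F_{a_0}$, and that $Y_i=Y_{i'}$ has probability at most $Cs^{-d/2}$.

Given $J=j>a_1$, Lemmas~\ref{lem:fourier} and~\ref{lem:env}(b) show that $Y_i=Y_{i'}$ has probability at most $Ck_j^{-d/2}$, where $k_j=\lceil(i'-j)/N\rceil$. The pair $(Y_i-Y_j,Y_{i'}-Y_j)$ and the event $\{J=j\}$ are $\G_{j-1}$-measurable. Given $\F_{a_0}$ and $\G_{j-1}$, the site $Y_j$ has law $\pi_{a_0}Q_{a_0,j-1}$, whose atoms are at most $Cs^{-d/2}$. So requiring the common value to be $x$ costs a further factor $Cs^{-d/2}$.

We have $k_j^{-d/2}\le C\sum_{k_j\le k\le s}k^{-1-d/2}+Cs^{-d/2}$. The inequality $k_j\le k$ forces $i'-i\le kN$ and $i-j\le kN$. By (T3) and \eqref{eq:sums},
\[\PP(J>a_1,\ i-J\le kN)\le p_i+\sum_{j>a_1,\ i-kN\le j<i}p_j^2\le C\,\frac{k+L_i}N.\]
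Therefore $\PP(Y_i=Y_{i'})\le C\gamma_{i,i'}$ and $\PP(Y_i=Y_{i'}=x\,|\,\F_{a_0})\le Cs^{-d/2}\gamma_{i,i'}$, where
\[\gamma_{i,i'}=s^{-d/2}+\sum_{(i'-i)/N\le k\le s}\min\Big\{1,\frac{k+L_i}N\Big\}\,k^{-1-d/2}.\]
Each $k$ appears for at most $kN$ values of $i'$. So $\sum_{i'}\gamma_{i,i'}\le C(ns^{-d/2}+L_iG)$, and summing over $i$ gives at most $Cn^2s^{-d/2}D$. The diagonal terms $i=i'$ are no larger, since $G\ge1$. This proves the two moment bounds. If $d=2$ and $\delta>1/2$, then $s\ge N$ and $L_i\le C\log n$, so $\gamma_{i,i'}\le C(\log n)/N$.\qed

\subsection{Proof of Proposition~\ref{pr:hit}}
For $d\ge5$ we have $G\asymp1$. It is then enough to note that run $j$ visits at most $L_j$ sites, and visits a given site with probability at most $CL_js^{-d/2}$.

Let $d\in\{3,4\}$ and $M=\min\{N,s\}$, so that $\log M\asymp\log n$. Choose $\ell=C\log n$ such that $\|Z^j_k\|\le\ell$ for all $j\le2n$ and $k\le L_j$. Choose $C_0\ge1$ such that $L_j/C_0\le Np_j\le C_0L_j$ for all $j\in(n,2n]$ and all large $n$.

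\begin{lemma}\label{lem:super}
There is a constant $C_1$ such that, for all large $n$, some function $u:\Z^d\to(0,\infty)$ satisfies:
\begin{itemize}
\item[(i)] $u\ge C_0$ on $B(\ell)$;
\item[(ii)] $u(y')\le2u(y)$ whenever $\|y-y'\|\le\ell$;
\item[(iii)] $\E u(y+\xi)-u(y)\le u(y)^2/(12C_0)+C_1u(y)/M$ for all $y$;
\item[(iv)] $\sum_yu(y)\le C_1M/G$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $q_0(v)=v/(1+v)$ if $d=3$, and $q_0(v)=\log(1+v)$ if $d=4$. For a small fixed $\eps>0$ and $y\in\R^d$, set
\[\rho=\ell^4+\|y\|^2,\qquad\chi=(1+\rho/M)^{-2},\qquad q=\ell^{-6}+\eps q_0(\rho/\sqrt M),\qquad u=\frac\chi{\rho q}.\]
On $B(\ell)$ we have $u\ge\ell^2/8$, which gives (i).

Let $\mathcal D=\rho\,d/d\rho$. For $1\le k\le3$, with constants that do not depend on $\eps$,
\begin{equation}\label{eq:der}
|\mathcal D^kq|\le C\min\{q,\eps\},\qquad|\mathcal D^k\chi|\le C\chi\min\{1,\rho/M\}.
\end{equation}
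Hence the derivatives of $u$ in $y$ of order $k\le3$ are at most $Cu\rho^{-k/2}$. Since $\rho\ge\ell^4$, this gives (ii). By Taylor's formula it also gives
\[\E u(y+\xi)-u(y)=\frac1{2\kappa}\Delta u+O(u\rho^{-3/2})\le Cu/\rho,\]
where $\Delta$ is the Laplacian of the Euclidean norm $\|\cdot\|$. This proves (iii) when $\rho\ge M$.

Let $\rho\le M$, so that $\chi\ge1/4$ and $u/\rho\le4qu^2$. If $d=3$, then $q\le2\eps$, and (iii) follows for small $\eps$. If $d=4$, then $\Delta(1/\rho)=-8\ell^4/\rho^3\le0$. With $F=\chi/q$, \eqref{eq:der} gives
\[\Delta u\le C\rho^{-2}\big(|\mathcal DF|+|\mathcal D^2F|\big)\le C\,\frac u\rho\Big(\frac\eps q+\frac\rho M\Big)\le C\eps u^2+Cu/M.\]
The Taylor remainder is at most $Cq\ell^{-2}u^2=o(u^2)$, because $q\le C\log n$. So (iii) again holds for small $\eps$.

For (iv), the sites with $\rho\le M^{3/4}$ contribute at most $C\ell^6M^{3(d-2)/8}=o(M/G)$. At the other sites, $q\ge c$ if $d=3$, and $q\ge c\log M$ if $d=4$. Since $\sum_y\chi/\rho\le CM^{d/2-1}$, (iv) follows from \eqref{eq:G}.
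\end{proof}

Split $(n,2n]$ into $O(s/M)$ intervals, each of length at most $MN$. We claim that, for each such interval $(a,b]$ and each site $x$,
\begin{equation}\label{eq:block}
\PP\big(\text{some run in $(a,b]$ visits }x\,\big|\,\F_a\big)\le CN\,\pi_a\big(u(\cdot-x)\big).
\end{equation}
This implies the proposition. Indeed, by (iv) and Lemma~\ref{lem:Q}(a), the expectation of the right-hand side is at most $Cs^{-d/2}NM/G$, and its sum over $x$ is at most $CNM/G$. It remains to multiply by the number of intervals and to use $sN\asymp n$.

We prove \eqref{eq:block} for $x=0$; the general case is identical. Put $g_b=Nu$ and
\[g_{j-1}=(1+2C_1p_jL_j/M)\,g_j\qquad(a<j\le b).\]
By \eqref{eq:sums}, $Nu\le g_j\le CNu$. Define
\[w_j(y)=1-\E\Big[\one_{\{y+Z^j_k\ne0\text{ for all }k<L_j\}}\,e^{-p_j(\omega_jg_j)(y)}\Big].\]

\emph{Step 1: a pointwise bound.} Fix $y$, and let $z=p_jg_j(y)$, so that $L_ju(y)\le C_0z$. We show that
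\begin{equation}\label{eq:w}
w_j(y)\le z\,(1+2C_1L_j/M).
\end{equation}
This is clear if $z\ge1$. If $z<1$, then $\|y\|>\ell$ by (i), so a run started at $y$ cannot visit $0$. Summing (iii) along the run and using (ii), we get
\[(\bar\omega_ju)(y)\le u(y)\Big(1+\frac{L_ju(y)}{3C_0}+\frac{2C_1L_j}M\Big)\le u(y)\Big(1+\frac z3+\frac{2C_1L_j}M\Big).\]
By Jensen's inequality,
\[w_j(y)\le1-e^{-p_j(\bar\omega_jg_j)(y)}\le1-e^{-z}+z^2/3+2C_1L_jz/M.\]
Since $1-e^{-z}\le z-z^2/3$ on $[0,1]$, \eqref{eq:w} follows. As $L_j=o(M)$, it implies that
\[(1-p_j)g_j+w_j\le g_{j-1}\qquad\text{and}\qquad w_j\le2p_jg_{j-1}.\]

\emph{Step 2: an approximate supermartingale.} Let $\mathcal E_j$ be the event that no run in $(a,j]$ visits $0$, and let $\Psi_j=1-\one_{\mathcal E_j}e^{-\pi_j(g_j)}$. Write $\bar g=\pi_{j-1}(g_{j-1})$ and $\bar w=\pi_{j-1}(w_j)\in[0,1]$. On $\mathcal E_{j-1}$, \eqref{eq:urn} and Step 1 give
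\[\E[\Psi_j\,|\,\F_{j-1}]=1-e^{-(1-p_j)\pi_{j-1}(g_j)}(1-\bar w)\le1-e^{-\bar g}e^{\bar w}(1-\bar w)\le\Psi_{j-1}+\bar w^2e^{-\bar g}.\]
Moreover,
\[\bar w^2e^{-\bar g}\le4p_j^2\,\bar g^2e^{-\bar g}\le8p_j^2(1-e^{-\bar g})=8p_j^2\,\Psi_{j-1}.\]
Off $\mathcal E_{j-1}$, we have $\Psi_j=\Psi_{j-1}=1$. So $\E[\Psi_j\,|\,\F_{j-1}]\le(1+8p_j^2)\Psi_{j-1}$ in all cases. By \eqref{eq:sums}, $\sum_{a<j\le b}p_j^2\le CM/N\le C$. Therefore
\[\PP(\mathcal E_b^c\,|\,\F_a)\le\E[\Psi_b\,|\,\F_a]\le C\Psi_a\le C\pi_a(g_a),\]
which is \eqref{eq:block}.\qed

\end{document}
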